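# A sharp quasiconformal Hopf theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gálvez, Mira and Tassi proved that a $C^\infty$ immersed sphere in $\mathbb R^3$ with shape operator $A$ is round if, for some constant $c$, the operator $A-c$ reverses orientation with bounded distortion. We prove that integrable distortion suffices, and that the immersion need only be Lipschitz and of class $W^{2,2}$. Both exponents are optimal. This follows from a result with no distortion hypothesis: every immersed sphere with $(\kappa_1-c)(\kappa_2-c)\le0$ is tangent to a sphere of radius $1/|c|$ along a continuum that lies in no open hemisphere. We also prove a version with hypotheses only near the umbilics, and a version in Riemannian three-manifolds.

## 1. Introduction

Let $X$ be an oriented immersed surface in $\mathbb R^3$ with unit normal $N$. Its shape operator is defined by $dN=-dX\circ A$. It has principal curvatures $\kappa_1\ge\kappa_2$ and mean curvature $H$. For a self-adjoint endomorphism $B$ of a Euclidean plane, with operator norm $\|B\|$, put
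$$
\mathcal K(B)=\begin{cases}\|B\|^2/|\det B|&\text{if }\det B<0,\\ 1&\text{if }B=0,\\ \infty&\text{otherwise.}\end{cases}
$$
For $c\in\mathbb R$, the *distortion* of $X$ is $\mathcal K_c=\mathcal K(A-c)$. Where $\kappa_2<c<\kappa_1$, it is the larger of $(\kappa_1-c)/(c-\kappa_2)$ and its reciprocal.

The quasi-CMC inequality $(H-c)^2\le\mu(H^2-\kappa_1\kappa_2)$, with $\mu<1$, says that $\mathcal K_c$ is bounded. Alexandrov's condition, that $(\kappa_1-c)(\kappa_2-c)\le0$ with equality only where $\kappa_1=\kappa_2=c$, says that $\mathcal K_c$ is finite.

### Known results

**Immersed spheres.** Extending Hopf's theorem, Gálvez, Mira and Tassi [GMT1] proved that a $C^\infty$ immersed sphere with bounded $\mathcal K_c$ is round. They need the bound only near the umbilics, and they also treat comparison with a fixed ovaloid. To our knowledge this is the best previous result under an inequality of this type without convexity or analyticity. Its proof uses the first nonzero Taylor term at an umbilic, which may have arbitrarily high order.

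For real analytic spheres, $(\kappa_1-c)(\kappa_2-c)\le0$ suffices, by Voss and Münzner (see [GMT1, §2]). Analytic saddle spheres in $\mathbb S^3$ are equatorial [GMT2]. For $C^\infty$ spheres, finiteness of $\mathcal K_c$ does not suffice [GMT1, Appendix].

**Ovaloids.** More is known for convex surfaces, where the support function makes the problem linear. Han, Nadirashvili and Yuan [HNY] treated bounded distortion with a $W^{2,2}$ support function. Martinez-Maure [MM] found a non-round $C^2$ ovaloid satisfying Alexandrov's condition. Gálvez and Mira [GM2] showed that a $C^2$ ovaloid with $(\kappa_1-c)(\kappa_2-c)\le0$ is umbilic along four great semicircles. They also showed that it is round if the distortion is integrable, even just locally on a suitable open set.

### New results

We call $X$ *admissible* if it is a $C^1$ immersion with $N\in W^{1,2}$. Equivalently, it is locally the graph of a function in $C^1\cap W^{2,2}$. We call $X$ a *weak immersion* if it is Lipschitz, belongs to $W^{2,2}$, and $|X_x\times X_y|$ is locally essentially bounded away from zero in coordinates. In both cases $A$ is defined almost everywhere. Every $C^2$ or $C^{1,1}$ immersion belongs to both classes. A *continuum* is a nonempty compact connected set.

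**Theorem A.** *Let $X:\mathbb S^2\to\mathbb R^3$ be an admissible or weak immersion with $\mathcal K_c\in L^1$ for some $c\in\mathbb R$. Then $c\neq0$, and $X$ is a homeomorphism onto a round sphere of radius $1/|c|$.*

Both exponents are optimal (Section 5):

- There is a non-round embedded $C^\infty$ sphere with $\mathcal K_1\in L^p$ for all $p<1$.
- There is a non-round convex Lipschitz sphere with $\mathcal K_1\in L^1$ that is of class $W^{2,p}$ for all $p<2$.

Integrability is weaker than boundedness even for analytic surfaces. Near the origin, the graph $z=x^2y-y^5$ has $\mathcal K_0$ comparable to $(x^2+y^2)/(x^2+y^4)$, which is integrable and unbounded.

The next theorem makes no assumption on the distortion.

**Theorem B.** *Let $X:\mathbb S^2\to\mathbb R^3$ be admissible, with $(\kappa_1-c)(\kappa_2-c)\le0$ a.e. Then $c\ne0$, and there are a sphere $S$ of radius $1/|c|$ and a continuum $F\subset\mathbb S^2$ such that $X$ is tangent to $S$ along $F$ and $X(F)$ lies in no open hemisphere of $S$.*

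Here "open" cannot be replaced by "closed". For $C^2$ ovaloids the conclusion of [GM2] is stronger. We do not know whether, for immersed spheres, $X(F)$ can always be chosen to contain a great semicircle.

**Theorem C.** *Let $X:\mathbb S^2\to\mathbb R^3$ be a $C^2$ immersion. Suppose each umbilic $p$ has a neighbourhood on which $\mathcal K_{H(p)}$ is everywhere finite. Then $X$ is tangent to a round sphere along a continuum of umbilics whose image lies in no open hemisphere. If each $\mathcal K_{H(p)}$ is also integrable near $p$, then $X$ is a round sphere.*

In particular, the solution in [GMT1] of Hopf's problem on curvature diagrams holds for $C^2$ surfaces, as does the classification of Weingarten spheres deduced from it.

Finally, let $\mathcal M$ be an oriented Riemannian three-manifold with unit tangent bundle $U\mathcal M$. A *comparison family* is a smooth submersion $\Pi:U\mathcal M\to Q$ onto a three-manifold such that each fibre $\Pi^{-1}(y)$ is the lift, by its unit normal, of an immersed oriented surface $S_y$. This is a form of the transitive families of [GM1]. For an admissible $X$ in $\mathcal M$, let $A_0(p)$ be the shape operator of the member of the family through $(X(p),N(p))$.

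**Theorem D.** *Let $X:\mathbb S^2\to\mathcal M$ be admissible, with $\det(A-A_0)\le0$ a.e. Then $X$ is tangent to some $S_y$ along a continuum that is not a point. If $\mathcal K(A-A_0)\in L^1$, then $X$ parametrizes a component of some $S_y$.*

This covers totally umbilic spheres in $\mathbb S^3$ and $\mathbb H^3$, and it contains the anisotropic theorem of [GMT1].

### Method

We study the centre map $Y=N+cX$, whose differential is $dX\circ(c-A)$. For ovaloids this is, up to scale, the hedgehog used by Alexandrov and in [HNY, MM, GM2]. The use of the Iwaniec–Šverák theorem in this subject comes from [GM2].

The support-plane arguments of those papers need convexity, and we replace them by topology. The differential $dY$ maps, with nonnegative determinant, into a plane bundle of Euler number $-2$. If all contact sets were small, we could collapse them and discard parts of the sphere to obtain a branched Lipschitz surface. A Riemann–Hurwitz count would then force a positive Euler number.

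## 2. Preliminaries

A *level component* of a map is a connected component of the preimage of a point. A map is *light* if all its level components are points. It is *discrete* if all point preimages are discrete. We write $J_f=\det df$. We use the following known facts.

**(T1) Degree formula.** Let $f$ be a continuous $W^{1,2}_{\rm loc}$ map from a planar open set $U$ to $\mathbb R^2$. For open $G\Subset U$ and $\psi\in C_c(\mathbb R^2\setminus f(\partial G))$,
$$\int_G\psi(f)J_f=\int\psi(y)\deg(f,G,y)\,dy.$$
This follows from the smooth case by mollification.

**(T2) Collapsing level components** [W, M]. Let $Y:\mathbb S^2\to\mathbb R^n$ be continuous, and let $\rho:\mathbb S^2\to M$ collapse each level component to a point. Then $M$ is compact and metrizable, and $\rho$-preimages of continua are continua. If $Y$ is nonconstant and no level component separates $\mathbb S^2$, then $M$ is a topological sphere, by Moore's theorem. In that case $\deg\rho=\pm1$, by the Vietoris–Begle theorem.

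**(T3) Stoïlow's theorem** [LP]. A continuous, light, open map $f$ from a surface to $\mathbb C$ has the form $f=f(m)+\zeta^k$ near each point $m$. Here $k\ge1$ and $\zeta$ is a topological chart centred at $m$.

**(T4) Iwaniec–Šverák** [IS]. Let $f$ be a continuous $W^{1,2}$ map from a disc to $\mathbb R^2$ with $\|df\|^2\le KJ_f$ a.e., where $1\le K\in L^1$. Then $f$ is constant or discrete.

**(T5) Goldstein–Hajłasz–Pakzad** [GHP]. A $W^{1,2}$ map $f$ from a disc to $\mathbb S^2$ has a continuous representative if, at almost every point, $J_f>0$ or $df=0$.

**(T6) Hirsch's theorem, relative form** [H]. Let $R$ be a compact surface, and let $\Phi:TR\to\mathbb R^3$ be continuous and fibrewise linear and injective. Suppose $\Phi=dY$ near $\partial R$, for a $C^1$ map $Y$ defined there. Then some $C^1$ immersion of $R$ agrees with $Y$ near $\partial R$ and has differential homotopic to $\Phi$, through injective bundle maps fixed near $\partial R$. (The $C^1$ case reduces to the smooth one by smoothing $Y$ on an interior collar.)

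**Lemma 1.** *Let $U\subset\mathbb R^2$ be open. Let $f:U\to\mathbb R^2$ and $w:U\to\mathbb R$ be continuous and in $W^{1,2}_{\rm loc}$. Suppose that, for a constant $L$, almost everywhere*
$$J_f\ge0,\qquad |dw(v)|\le L|df(v)|\quad\text{for all }v.\tag{1}$$
*Then $w$ is constant on every continuum on which $f$ is constant.*

*Proof.* By (1), at almost every point $dw=\xi\circ df$ for a linear form $\xi$ with $|\xi|\le L$. Hence
$$|dw\wedge(\ell\circ df)|\le L|\ell|J_f\quad\text{for every linear form }\ell.\tag{2}$$

Suppose $f=0$ on a continuum $F$, and $w(p)<a<b<w(q)$ with $p,q\in F$. Adding a constant to $w$, assume $a>0$. Choose $\delta>0$ so that the closed $\delta$-neighbourhood $F_\delta$ of $F$ lies in $U$, with $w<a$ on $\overline B_\delta(p)$ and $w>b$ on $\overline B_\delta(q)$. We claim that every continuous $\chi\ge0$ in $W^{1,2}_{\rm loc}(U)$ satisfies
$$(b-a)\min_F\chi\le\int_{F_\delta}\big(|d\chi\wedge dw|+\delta^{-1}\chi\,|dw|\big).\tag{3}$$

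By cutting off and mollifying, it suffices to prove (3) for $\chi,w\in C_c^\infty(\mathbb R^2)$. For a regular value $t\in(a,b)$, the set $\{w=t\}$ is a finite union of disjoint Jordan curves, one of which separates $p$ from $q$. This curve meets $F$ and encloses one of the two $\delta$-discs. It therefore contains an arc $\gamma\subset F_\delta$ of length $\delta$ that starts in $F$. Then
$$\min_F\chi\le\int_\gamma(|\partial_s\chi|+\delta^{-1}\chi)\,ds.$$
Integrating in $t$ and using the coarea formula gives (3).

Apply (3) to $\chi_\varepsilon=(1+|f|^2/\varepsilon^2)^{-3/2}$, which equals $1$ on $F$, and let $\varepsilon\to0$. The second term tends to $\delta^{-1}\int_{F_\delta\cap\{f=0\}}|dw|$. This is zero, since $df=0$ a.e. on $\{f=0\}$.

For the first term, put
$$\alpha_\varepsilon=\varepsilon\,\frac{y_1dy_2-y_2dy_1}{\varepsilon^2+|y|^2},\qquad d\alpha_\varepsilon=\psi_\varepsilon\,dy_1\wedge dy_2,\qquad \psi_\varepsilon=\frac{2\varepsilon^3}{(\varepsilon^2+|y|^2)^2}.$$
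By (2), $|d\chi_\varepsilon\wedge dw|\le\frac32L\,\psi_\varepsilon(f)J_f$. Take $0\le\eta\in C^\infty_c(U)$ with $\eta=1$ on $F_\delta$. Since $J_f\ge0$,
$$\int_{F_\delta}\psi_\varepsilon(f)J_f\le\int\eta\,f^*d\alpha_\varepsilon=-\int d\eta\wedge f^*\alpha_\varepsilon.$$
The right side tends to zero, because $|\alpha_\varepsilon|\le\frac12$ and $\alpha_\varepsilon\to0$ pointwise. Thus (3) gives $b-a\le0$, a contradiction. ∎

The next lemma is a variant of a theorem of Titus and Young [TY].

**Lemma 2.** *Let $f$ be a continuous light map from an oriented surface $U$ to $\mathbb C$. Suppose $\deg(f,G,y)\ge0$ for all open $G\Subset U$ and $y\notin f(\partial G)$. Then near each $m\in U$ we have $f=f(m)+\zeta^k$, with $k\ge1$ and $\zeta$ a positively oriented topological chart centred at $m$.*

*Proof.* We first show that every open disc $D\subset U$ contains a Jordan domain $G'\Subset D$ with $\deg(f,G',y)>0$ for some $y$. Suppose not. For every $y$, the open set $D_y=D\setminus f^{-1}(y)$ is connected, since a closed totally disconnected set does not separate a disc. The function $f-y$ has winding number zero on every Jordan curve in $D_y$, and hence on every loop in $D_y$.

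Choose $p,q\in D$ with $f(p)\neq f(q)$. For $y\ne f(p),f(q)$, let $\Theta(y)$ be the increase of $\arg(f-y)$ along a path from $p$ to $q$ in $D_y$. This does not depend on the path. It is continuous in $y$, because the same path serves for nearby $y$. So $\Theta$ is a continuous argument of $(f(q)-y)/(f(p)-y)$, which is impossible on a small circle around $f(q)$.

Now fix $m$. By lightness, $m$ has arbitrarily small open neighbourhoods $G\Subset U$ with $f(m)\notin f(\partial G)$. Let $\Delta$ be a disc about $f(m)$ that misses $f(\partial G)$. Find $G'$ and $y$ as above in a disc $D\subset G\cap f^{-1}(\Delta)$. Then $y\in\Delta$, and
$$\deg(f,G,y)=\deg(f,G',y)+\deg(f,G\setminus\overline{G'},y)>0.$$
The degree is constant on $\Delta$, so $\Delta\subset f(G)$. Hence $f$ is open and (T3) applies. The chart is positively oriented because the local degree is positive. ∎

## 3. The main topological result

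Let $\mathbb G$ be the Grassmannian of oriented planes in $\mathbb R^n$, viewed as the unit simple vectors in $\Lambda^2\mathbb R^n$. Write $\pi_P$ for orthogonal projection onto $P$. Then $\langle P,P'\rangle$ is the determinant of $\pi_P:P'\to P$. Since $\pi_P$ has norm $1$,
$$\langle P,P'\rangle\ge\lambda>0\quad\Longrightarrow\quad|\pi_Pv|\ge\lambda|v|\ \text{ for all }v\in P'.\tag{4}$$
A continuous map $T:\mathbb S^2\to\mathbb G$ is an oriented plane bundle. We write $e(T)$ for its Euler number.

**Proposition 3.** *Let $Q\subset\mathbb R^n$ be a smooth three-dimensional submanifold, and let $Y:\mathbb S^2\to Q$ be continuous and in $W^{1,2}$. Let $T(p)\subset T_{Y(p)}Q$ be a continuous field of oriented planes with $e(T)<0$. Suppose that for a.e. $p$ the differential $dY_p$ maps $T_p\mathbb S^2$ into $T(p)$, with determinant $\det dY_p\ge0$. Then:*

1. *There is a level component $F$ of $Y$ such that no $\beta\in\Lambda^2\mathbb R^n$ satisfies $\langle\beta,T\rangle>0$ on all of $F$. In particular, $F$ is not a point.*
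2. *If $\|dY\|^2\le K\det dY$ a.e., with $1\le K\in L^1$, then $Y$ is constant.*

*Proof of part 1.* Call the given map $Y_0$, and suppose that each of its level components admits such a $\beta$.

**Step 1. A plane field that is constant on level components.**

Let $\rho_0:\mathbb S^2\to M_0$ collapse the level components of $Y_0$. The map $\rho_0$ is closed, so a $\beta$ that works on $\rho_0^{-1}(m)$ works over a neighbourhood of $m$. A partition of unity on $M_0$ gives a continuous $\beta:\mathbb S^2\to\Lambda^2\mathbb R^n$ that is constant on level components and has $\langle\beta,T\rangle>0$.

Project $\beta(p)$ orthogonally to $\Lambda^2T_{Y_0(p)}Q$, which does not change $\langle\beta,T\rangle$, and normalize it. Every 2-vector in a three-dimensional space is simple. We therefore obtain a continuous $E_0:\mathbb S^2\to\mathbb G$, constant on the level components of $Y_0$, with
$$\langle E_0,T\rangle\ge2\lambda\quad\text{for some }\lambda\in(0,\tfrac12].$$
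Projection from $T$ to $E_0$ is an isomorphism of oriented bundles, so $e(E_0)<0$.

**Step 2. Removing separating level components.**

Put $Z_0=(Y_0,E_0)$, and let $\omega$ be its nondecreasing modulus of continuity for the geodesic distance. Let $\mathcal C$ be the set of maps $Z=(Y,E):\mathbb S^2\to\mathbb R^n\times\mathbb G$ with the following properties.

- (a) $Z$ admits $\omega$ as a modulus of continuity.
- (b) For each continuum $C\subset\mathbb S^2$ there is a continuum $C'\subset\mathbb S^2$ with $Z(C)=Z_0(C')$.
- (c) $Y\in W^{1,2}$ and $dY=\theta\,dY_0$, where $0\le\theta\le1$ is measurable and $\theta\,|E-E_0|=0$ a.e.
- (d) $e(E)<0$.

The set $\mathcal C$ contains $Z_0$, and it is compact under uniform convergence. Indeed, it is bounded by (b) and equicontinuous by (a). Properties (a) and (d) pass to uniform limits. For (b), take a Hausdorff limit of the continua $C'$. For (c), take a weak-$*$ limit of the functions $\theta$.

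By lower semicontinuity, some $Z=(Y,E)\in\mathcal C$ minimizes $\int|dY|^2$. By (b) and Step 1, $E$ is constant on every level component of $Y$. By (d), it follows that $Y$ is not constant.

We claim that no level component $F$ of $Y$ separates $\mathbb S^2$. Suppose $\mathbb S^2\setminus F=D_1\sqcup D_2$, with both sets open and nonempty. Then $\partial D_i\subset F$, and $Z(F)$ is a point. Define $Z_i=(Y_i,E_i)$ to be $Z$ on $D_i$ and $Z(F)$ elsewhere. Each $Z_i$ has properties (a)–(c):

- For (a), a shortest arc from a point of $D_i$ to a point outside $D_i$ meets $F$.
- For (b), if $C$ misses $F$, then $Z_i(C)$ is $Z(C)$ or $Z(F)$. Otherwise $Z_i(C)=Z(C_i)$, where $C_i=F\cup(C\cap D_i)$. The closed sets $C_1,C_2$ have connected union and connected intersection, so both are continua.
- For (c), the continuous Sobolev map $Y-Y(F)$ vanishes on $\partial D_i$. Hence $Y_i\in W^{1,2}$ and $dY_i=1_{D_i}dY$.

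The pair $(E_1,E_2)$ maps into the wedge $\mathbb G\vee\mathbb G$ at the point $E(F)$, and $E$ is its composition with the folding map. Therefore $e(E)=e(E_1)+e(E_2)$.

We may assume $e(E_1)<0$, so that $Z_1\in\mathcal C$. Minimality gives $dY=0$ a.e. in $D_2$. Thus $Y$ is constant on the closure of each component of $D_2$, and that closure meets $F$. This contradicts the fact that $F$ is a level component, and proves the claim.

By (T2), collapsing the level components of $Y$ gives a map $\rho:\mathbb S^2\to M$ onto a topological sphere. Orient $M$ so that $\deg\rho=1$. Write $Y=\bar Y\circ\rho$ and $E=\bar E\circ\rho$. Then
$$e(\bar E)=e(E)<0.\tag{5}$$

**Step 3. Local projections are branched coverings.**

Fix $m\in M$. Put $P=\bar E(m)$, and identify this oriented plane with $\mathbb C$. Let $U=\{|\bar E-P|<\lambda\}\subset M$. The projection $\pi_P$ trivializes $\bar E$ over $U$, preserving orientation. So $U\ne M$ by (5), and stereographic projection lets us regard $\rho^{-1}(U)$ as a planar open set.

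Put $f=\pi_PY$, $\bar f=\pi_P\bar Y$ and $L=1/\lambda$. By (c), at almost every point of $\rho^{-1}(U)$ either $dY=0$ or $E=E_0$. In the second case $\langle P,T\rangle\ge\lambda$. By (4), condition (1) therefore holds on $\rho^{-1}(U)$ for $f$ and $w=\langle Y,a\rangle$, for every unit vector $a\in\mathbb R^n$.

Suppose $\bar f$ is constant on a continuum $C\subset U$. By Lemma 1, $Y$ is constant on the continuum $\rho^{-1}(C)$, so $C$ is a point. Thus $\bar f$ is light on $U$.

For open $G\Subset U$ and $y\notin\bar f(\partial G)$, the equality $\deg\rho=1$ and (T1) give
$$\deg(\bar f,G,y)=\deg(f,\rho^{-1}(G),y)\ge0.$$
By Lemma 2, there is a positively oriented chart $\zeta$ centred at $m$ with
$$\bar f=\bar f(m)+\zeta^k,\qquad k\ge1.$$
Shrink the chart so that its domain is relatively compact in $U$ and $\|\pi_{\bar E(p)}-\pi_P\|\le1/(2L)$ there. We call the result a *good chart* at $m$.

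**Step 4. A Lipschitz estimate.**

A *sheet* of a good chart is an open subset $G$ of its domain that $\bar f$ maps homeomorphically onto a round disc $\Delta$. Every point of the chart other than its centre lies in a sheet.

On $\tilde G=\rho^{-1}(G)$, the function $w=\langle Y,a\rangle$ has the form $W\circ f$, with $W$ continuous on $\Delta$. The degree of $f$ on $\tilde G$ is $1$ over $\Delta$. For $\varphi\in C_c^\infty(\Delta)$, (T1) and integration by parts give
$$\int_\Delta W\,\partial_1\varphi=\int_{\tilde G}w\,d(\varphi\circ f)\wedge df_2=-\int_{\tilde G}\varphi(f)\,dw\wedge df_2.$$
By (2) and (T1), this is at most $L\int_\Delta|\varphi|$ in absolute value. The same holds after any rotation of the coordinates of $P$, so $W$ is $L$-Lipschitz.

Since $a$ is arbitrary, any two points $p,q$ in one sheet satisfy
$$|\bar Y(q)-\bar Y(p)|\le L|\zeta(q)^k-\zeta(p)^k|.$$
By the choice of the chart, it follows that
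$$\Big|\pi_P\pi_{\bar E(p)}\big(\bar Y(q)-\bar Y(p)\big)-\big(\zeta(q)^k-\zeta(p)^k\big)\Big|\le\tfrac12\big|\zeta(q)^k-\zeta(p)^k\big|.\tag{6}$$

**Step 5. Computing the Euler number.**

Cover $M$ by finitely many good charts. Give $M$ any smooth structure and Riemannian metric. Choose a smooth vector field $V$ with finitely many zeros $m_1,\dots,m_r$, among them the centres of these charts. At each $m_j$ take a good chart $\zeta_j$, with exponent $k_j$ and plane $P_j$. Choose small discs $D_j=\{|\zeta_j|<\varepsilon\}$ with disjoint closures.

For small $t>0$, the map $g(p)=\exp_p(tV(p))$ is homotopic to the identity, and its fixed points are exactly the $m_j$. Define a continuous section of $\bar E$ by
$$s(p)=\pi_{\bar E(p)}\big(\bar Y(g(p))-\bar Y(p)\big).$$
The compact set $M'=M\setminus\bigcup D_j$ is covered by sheets. So for small $t$, each $p\in M'$ lies in a common sheet with $g(p)\ne p$. By (6), $s$ has no zero on $M'$. Therefore $e(\bar E)$ is the sum of the winding numbers of $\pi_{P_j}s$ along the circles $\partial D_j$.

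For small $t$, estimate (6) applies along $\partial D_j$ in the chart $\zeta_j$. It shows that this winding number equals that of
$$(\zeta_j\circ g)^{k_j}-\zeta_j^{k_j}=(\zeta_j\circ g-\zeta_j)\big(k_j\zeta_j^{k_j-1}+o(1)\big),$$
where $o(1)\to0$ uniformly on $\partial D_j$ as $t\to0$.

The second factor has winding number $k_j-1$. The winding number of the first factor is the fixed point index of $g$ at $m_j$, which may be computed in any topological chart. These indices add up to $2$, by the Lefschetz–Hopf theorem. Hence
$$e(\bar E)=2+\sum_j(k_j-1)\ge2.$$
This contradicts (5) and proves part 1.

*Proof of part 2.* Here $Y$ again denotes the given map. Each $p$ has a disc neighbourhood on which $\langle T,T(p)\rangle\ge\frac12$. On it, $f=\pi_{T(p)}Y$ satisfies $\|df\|^2\le2KJ_f$ and $\|dY\|\le2\|df\|$. By (T4), $Y$ is either constant or discrete on this disc.

The two alternatives define disjoint open sets covering $\mathbb S^2$, so one of them holds everywhere. Part 1 excludes the second. ∎

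## 4. Proofs of the theorems

### Proof of Theorem B

Put $Y=N+cX$, so that $dY=dX\circ(c-A)$. Let $T=N^\perp$, with the orientation **opposite** to the one induced by $X$. Then $e(T)=-2$. Since $\det(c-A)\le0$, the differential $dY$ maps into $T$ with nonnegative determinant.

Apply Proposition 3 with $Q=\mathbb R^3$, identifying $\Lambda^2\mathbb R^3$ with $\mathbb R^3$. We obtain a continuum $F$ on which $Y$ equals a constant $y$, and such that $N(F)$ lies in no open hemisphere. If $c=0$, then $N(F)$ would be a point, so $c\neq0$.

On $F$ we have $X=(y-N)/c$. Thus $X$ is tangent along $F$ to the sphere with centre $y/c$ and radius $1/|c|$, and $X(F)$ lies in no open hemisphere of that sphere. ∎

### Proof of Theorem A

First let $X$ be admissible, and take $Y$ and $T$ as above. Part 2 of Proposition 3 applies with $K$ a constant multiple of $\mathcal K_c$, so $Y$ is constant. By Theorem B, $c\ne0$. Hence $X$ is an immersion of $\mathbb S^2$ into a sphere of radius $1/|c|$. It is therefore a covering, and so a diffeomorphism.

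Now let $X$ be a weak immersion, so that $N\in W^{1,2}$. We show that $X$ is admissible after reparametrization.

*The normal is continuous.* Fix $p$ and translate so that $X(p)=0$. On a disc about $p$ we have $|cX|<\frac12$, and hence $\langle Y,N\rangle>\frac12$. There $\Gamma=Y/|Y|$ is a $W^{1,2}$ map to $\mathbb S^2$, with
$$d\Gamma=|Y|^{-1}\pi_{\Gamma^\perp}\circ dX\circ(c-A).$$
The projection $N^\perp\to\Gamma^\perp$ has determinant $\langle\Gamma,N\rangle>0$. Since $\mathcal K_c<\infty$ a.e., at almost every point either $d\Gamma=0$ or $J_\Gamma<0$. By (T5), applied after a reflection, $\Gamma$ is continuous.

The number $|Y|$ is the unique positive root $t$ of $|t\Gamma-cX|=1$, so it is continuous too. Hence $N=|Y|\Gamma-cX$ is continuous.

*The surface is locally a graph.* Put $h=\pi_{N(p)^\perp}X$ in local coordinates. Near $p$, the differential $dh$ is bounded and its determinant is bounded away from zero. So $|dh(v)|\ge3\sigma|v|$ a.e., for some $\sigma>0$.

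For $q\neq q'$ near $p$, let $B$ be the disc with centre $q$ and radius $2|q-q'|$, and let $\ell$ be the mean of $dh$ on $B$. By the boundedness of $dh$ and Poincaré's inequality,
$$\frac1{|B|}\int_B|dh-\ell|^4\le C\int_B|D^2h|^2.$$
The right side tends to zero as $q,q'\to p$. For $q,q'$ close enough to $p$, it follows that $|\ell v|\ge2\sigma|v|$ for all $v$. Morrey's inequality also gives
$$|h(q')-h(q)-\ell(q'-q)|\le\sigma|q'-q|.$$
So $h$ is bi-Lipschitz near $p$, and it has open image by invariance of domain.

The map $X\circ h^{-1}$ is then a Lipschitz graph whose normal is continuous and in $W^{1,2}$. It is therefore a $C^1\cap W^{2,2}$ graph. These graph charts form a $C^1$ atlas on $\mathbb S^2$. Since the $C^1$ structure of the sphere is unique, $X$ becomes admissible after a bi-Lipschitz reparametrization. This preserves the curvatures and the area measure, so the first case applies. ∎

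### Proof of Theorem C

Let $\mathcal U$ be the compact set of umbilics. If $q$ is an umbilic with $\mathcal K_{H(p)}(q)<\infty$, then $H(q)=H(p)$. So $H$ is locally constant on $\mathcal U$, and it takes finitely many values $c_j$ on disjoint compact sets $\mathcal U_j$.

Choose disjoint compact smooth subsurfaces $\Sigma_j$, with $\mathcal U_j$ in the interior of $\Sigma_j$, such that $\mathcal K_{c_j}$ is finite near $\Sigma_j$. Interpolating between the constants $c_j$ and $H$ gives a continuous function $c$ on $\mathbb S^2$ with $c=c_j$ near $\Sigma_j$ and $\kappa_2<c<\kappa_1$ off $\mathcal U$.

The bundle map $\Phi=dX\circ(c-A)$ is injective off $\mathcal U$, and it equals $d(N+c_jX)$ near $\Sigma_j$. Apply (T6) on the closure of $\mathbb S^2\setminus\bigcup\Sigma_j$. We obtain a $C^1$ map $Y:\mathbb S^2\to\mathbb R^3$ such that:

- $Y=N+c_jX$ near $\Sigma_j$;
- $Y$ is an immersion off $\mathcal U$;
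- $dY$ is homotopic to $\Phi$ through bundle maps that are injective off $\mathcal U$ and fixed on $\bigcup\Sigma_j$.

On $\bigcup\Sigma_j$, let $T$ be $N^\perp$ with the reversed orientation. Off $\mathcal U$, let $T$ be the image of $dY$, oriented by $dY$. The two definitions agree on the overlap. The homotopy deforms $T$ to the reversed tangent plane field of $X$, so $e(T)=-2$.

Proposition 3 now gives a level component $F$ that is not a point. Since $Y$ is locally injective off $\mathcal U$, the continuum $F$ lies in some $\mathcal U_j$. The first assertion follows as in the proof of Theorem B.

Under the integrability hypothesis, the distortion of $Y$ is integrable near $\mathcal U$ and locally bounded elsewhere. By part 2 of Proposition 3, $Y$ is constant. Hence $\mathcal U=\mathbb S^2$ and $N+c_1X$ is constant, so $X$ is a round sphere. ∎

### Proof of Theorem D

Embed $Q$ in some $\mathbb R^n$, and put $Y=\Pi(X,N)$. The Levi-Civita connection gives a splitting
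$$T_{(x,\nu)}U\mathcal M=T_x\mathcal M\oplus\nu^\perp.$$
Identify $T_p\mathbb S^2$ with $N(p)^\perp$ by $dX$. The lift $(X,N)$ then has differential $v\mapsto(v,-Av)$, while
$$\ker d\Pi=\{(v,-A_0v):v\in N^\perp\}.$$
Consequently the bundle map $\iota(v)=d\Pi(0,v)$ is injective, and
$$dY=\iota\circ(A_0-A).$$

Let $T$ be the image of $\iota$, oriented so that $\iota$ reverses orientation. Then $e(T)=-2$, and part 1 of Proposition 3 gives the first assertion.

The maps $\iota$ and $\iota^{-1}$ are continuous, hence bounded. So if $\mathcal K(A-A_0)\in L^1$, part 2 shows that $Y$ equals a constant $y$. Then $(X,N)$ covers a component of $\Pi^{-1}(y)$. That component is orientable and covered by a sphere, so the covering has one sheet. ∎

**Examples of comparison families.**

1. In $\mathbb S^3\subset\mathbb R^4$ or $\mathbb H^3\subset\mathbb R^{3,1}$, take $\Pi(x,\nu)=\nu+cx$. By equivariance, this is a submersion onto a three-dimensional orbit of the identity component of the isometry group. Its fibres are the totally umbilic surfaces with $A_0=c$. So an admissible sphere with $\mathcal K_c\in L^1$ is round in these spaces too.

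2. For a smooth ovaloid in $\mathbb R^3$ with Gauss map $N_0$, take $\Pi(x,\nu)=x-N_0^{-1}(\nu)$. The surfaces $S_y$ are the translates of the ovaloid.

The second example contains [GMT1, Theorem 5.1]. Let $\kappa_1^0\ge\kappa_2^0$ be the eigenvalues of $A_0$, and put $\delta_i=\kappa_i-\kappa_i^0$. The hypothesis of that theorem is that $\mathcal K(\operatorname{diag}(\delta_1,\delta_2))$ is bounded. By Weyl's inequalities and equality of traces, the eigenvalues of $A-A_0$ are $\max\delta_i+t$ and $\min\delta_i-t$ for some $t\ge0$. Hence $\mathcal K(A-A_0)\le\mathcal K(\operatorname{diag}(\delta_1,\delta_2))$.

## 5. Sharpness

**The exponent of the distortion.** We choose particular profiles in the sandglass construction of [GMT1, Appendix]. Put $a=3\pi/4$ and $b=a+\frac12$. Let $\phi$ be a continuous function on $[0,2b]$ that is symmetric about $b$ and vanishes on $[0,a]$. On $(a,b]$ let it be smooth, positive and nondecreasing, and constant near $b$. Normalize it so that $\int_a^b\phi=b-\pi/2$. Define
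$$\Psi(s)=\int_0^s\phi,\qquad \vartheta=s-\Psi,\qquad x=\int_0^s\cos\vartheta,\qquad z=\int_0^s\sin\vartheta.$$

On $[a,b]$ the function $\vartheta$ is concave, with $\vartheta(a)=a$, $\vartheta(b)=\pi/2$ and $\vartheta\le b<\pi$. So $\pi/2<\vartheta<\pi$ on $[a,b)$, and $x\ge\sin a-\frac12>0$ on $[a,b]$. Also $\vartheta(2b-s)=\pi-\vartheta(s)$. Rotating the curve $(x,z)$ about the $z$-axis therefore gives an embedded non-round sphere, made of two unit spherical caps and a neck.

For $s\in(a,b]$ we have $(\sin\vartheta-x)'=\phi|\cos\vartheta|$, so the principal curvatures are
$$\kappa_2=1-\phi<1,\qquad \kappa_1=\frac{\sin\vartheta}{x}=1+\frac1x\int_a^s\phi\,|\cos\vartheta|>1.$$
Thus $\mathcal K_1$ is finite everywhere. It is locally bounded away from the two circles bounding the neck, and it is comparable to $\Psi'/\Psi$ as $s\downarrow a$. We make two choices of $\Psi$ for small $s-a>0$.

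- If $\Psi=C\exp(-\log^2(s-a))$, the surface is $C^\infty$, and $\mathcal K_1$ is comparable to $|\log(s-a)|/(s-a)$. This lies in $L^p$ for every $p<1$.
- If $\Psi=C(s-a)^k$ with an integer $k\ge2$, the surface is $C^k$, and $\mathcal K_1$ is comparable to $1/(s-a)$. So even weak $L^1$ does not suffice in Theorem A.

**The Sobolev exponent.** Take the classical spindle of Gauss curvature $1$, with profile
$$x=r\sin s,\qquad z'=\sqrt{1-r^2\cos^2s},\qquad 0\le s\le\pi,\quad 0<r<1.$$
Away from its two tips, $\kappa_1=z'/x>1$ and $\kappa_2=1/\kappa_1$. Hence $\mathcal K_1=\kappa_1$, whose integral over the surface is $2\pi\int_0^\pi z'\,ds<\infty$.

Near each tip the surface is the graph of a smooth function of the distance to the axis. It is therefore Lipschitz and of class $W^{2,p}$ for all $p<2$, and it is not round.

**The hemisphere in Theorem B.** A unit cylinder capped by two hemispheres is a $C^{1,1}$ sphere with $\kappa_1=1$ a.e. Its set of tangency with any unit sphere is empty, a point, a great circle or a closed hemisphere. Each of these lies in a closed hemisphere.
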